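\documentclass[a4paper,12pt]{article}
\usepackage[left=2.8cm,top=2.2cm,bottom=3.2cm,right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{nolistsep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ot}{\otimes}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Ql}{\mathbb{Q}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Nl}{\mathbb{N}}
\newcommand{\Tl}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
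\newcommand{\dg}{^{\circ}}

\title{\bfseries Unitary R-matrices with three eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three points of the unit circle form the spectrum of a unitary R-matrix of some finite dimension if and only if they span a right triangle, span an equilateral triangle, or are vertices of a regular pentagon. For all but three shapes of triangle, the corresponding R-matrices are classified up to equivalence and shown to satisfy the Rowell--Wang conjecture. The unitary R-matrices of Birman--Murakami--Wenzl type with three eigenvalues are classified without exception.
\end{abstract}

\section{Introduction}

Let $V$ be a Hilbert space of finite dimension $d$. A \emph{unitary R-matrix} of dimension $d$ is a unitary $R\in\End(V\ot V)$ satisfying the Yang--Baxter equation
\begin{equation}
(R\ot1)(1\ot R)(R\ot1)=(1\ot R)(R\ot1)(1\ot R).
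\end{equation}
It defines representations $\rho_R^{(n)}$ of the braid groups $B_n$ on $V^{\ot n}$, in which the generator $b_k$ acts by a copy $R_k$ of $R$ on the factors $k$ and $k+1$. Two unitary R-matrices are \emph{equivalent}, $R\sim S$, if $\rho_R^{(n)}\cong\rho_S^{(n)}$ for all $n$.

The classification of unitary R-matrices up to equivalence is open. They are expected to be scarce. In particular, the Rowell--Wang conjecture \cite{RW12}, in the form given in \cite[Conj.~1.1]{GR14}, asserts that the groups $\rho_R^{(n)}(B_n)$ are always virtually abelian. It remains open as well; see \cite{GR26,Gal26} for its present status.

A natural way to approach both problems is by the number of eigenvalues. For two eigenvalues, the involutive solutions were classified by Lechner, Pennig and Wood \cite{LPW19}. Lechner \cite{Lec26} showed that every other solution has, after rescaling, spectrum $\{-1,q\}$ with $q\in\{\pm i,e^{\pm i\pi/3}\}$, and listed the possible classes. Galindo and Rowell \cite{GR26} then realized the one family whose existence he had left undecided.

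This article treats three eigenvalues. The known examples include the Gaussian R-matrix of dimension five \cite{GJ89,Jon89} and an R-matrix of dimension three found in \cite{GR26}. Both represent Birman--Murakami--Wenzl (BMW) algebras. Braid group representations with three eigenvalues were studied in \cite{TW01,LRW05,RT10}, but these works do not decide which of them come from R-matrices. To our knowledge, the possible spectra had not been determined even in the BMW case.

We follow the two ideas of \cite{Lec26}. If $R$ has no pair of opposite eigenvalues, then $R$ and $R^2$ have the same commutant, and this makes the character of $R$ a Markov trace. Moreover, that character is rational on projections. In \cite{Lec26} these facts are compared with Wenzl's list of the positive Markov traces on Hecke algebras \cite{Wen88}. No such list is available for cubic quotients of the braid group algebras, which can be infinite-dimensional from six strands on \cite{Cox59}.

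Section~\ref{section:general} provides a substitute, valid for any number of eigenvalues. A quantitative version of Lechner's commutant argument shows that, in the absence of opposite eigenvalues, all ratios of eigenvalues are roots of unity and $|\Tr R|^2$ is rational (Theorem~\ref{thm:arith}).

In Section~\ref{section:cubic} we specialize to three eigenvalues. The main result, Theorem~\ref{thm:spectra}, says that up to a common phase the possible spectra are exactly
\begin{equation}\label{eq:list}
\{1,-1,\mu\}\quad(\mu\in\Tl\setminus\{\pm1\}),\qquad
\{1,\zeta,\zeta^{-1}\}\quad(\zeta^5=1\neq\zeta),\qquad
\{1,\omega,\omega^2\},
\end{equation}
where $\omega=e^{2\pi i/3}$. In the second case, every solution is equivalent to a Gaussian R-matrix tensored with an identity (Theorem~\ref{thm:pentagon}). In the first case, if $\mu^4\ne1$ and $\mu^6\ne1$, the classes are labelled by triples of Young diagrams (Theorem~\ref{thm:right}). The Rowell--Wang conjecture follows for all these spectra. For the three remaining shapes of spectrum we classify only the R-matrices of BMW type (Corollary~\ref{cor:BMW}).

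\bigskip

We end the introduction by realizing the spectra \eqref{eq:list} with known constructions. Write $1_k$ for the identity R-matrix of dimension $k$. For R-matrices $R$ on $V$ and $S$ on $W$, let $R\boxtimes S$ be their tensor product on $V\ot W$. Let $R\boxplus S$ be the R-matrix on $V\oplus W$ which acts as $R$ on $V\ot V$, as $S$ on $W\ot W$, and as the flip on the mixed summands \cite{LPW19}.

\begin{proposition}\label{prop:examples}
Each set in \eqref{eq:list} is the spectrum of a unitary R-matrix.
\end{proposition}
\begin{proof}
For partitions $\alpha,\beta,\gamma$, put
\begin{equation}\label{eq:normalform}
N_\mu(\alpha,\beta,\gamma):=\big(\boxplus_i\,1_{\alpha_i}\big)\boxplus\big(\boxplus_j\,(-1_{\beta_j})\big)\boxplus\big(\boxplus_k\,\mu1_{\gamma_k}\big).
\end{equation}
Its spectrum is $\{1,-1,\mu\}$ precisely when $\gamma\neq\emptyset$ and there are at least two summands in total.

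For a primitive fifth root of unity $\zeta$, consider the unitary $e_k\ot e_l\mapsto\zeta^{l-k}e_{k+1}\ot e_{l+1}$, where $k,l\in\Zl/5$. Let $\Pi_j$ be its spectral projection for $\zeta^j$, and put $G_\zeta:=\sum_{j\in\Zl/5}\zeta^{j^2}\Pi_j$. This is a unitary with spectrum $\{1,\zeta,\zeta^{-1}\}$. For $\zeta=e^{2\pi i/5}$ it is the Gaussian R-matrix \cite{GR14}, and the other $G_\zeta$ are its Galois conjugates.

Finally, let $M\ne0$ be a finite module over $\Zl[t]/(t^2-t+1)$, and define
\begin{equation}\label{eq:alexander}
R_M(e_x\ot e_y):=e_{(1-t)x+ty}\ot e_x,\qquad x,y\in M.
\end{equation}
This R-matrix is a permutation matrix of order three, so its spectrum is $\{1,\omega,\omega^2\}$.
\end{proof}

\section{Markov traces, tensor categories, and roots of unity}\label{section:general}

We use the framework of \cite{CL21}, as summarized in \cite[Sect.~2]{Lec26}. Let $\CN=\bigotimes_{n\in\Nl}M_d$ be the infinite tensor product with respect to the normalized trace $\tau$. Let $\varphi(x)=1\ot x$ be the shift and $\phi$ the normalized partial trace over the first factor. The $\rho_R^{(n)}$ combine to a representation $\rho_R$ of $B_\infty$ in $\CN$, which generates a factor $\CL_R$. Its character is $\tau_R=\tau\circ\rho_R$. We need the following facts from these references.
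\begin{enumerate}[(F1)]
\item $R\sim S$ if and only if $\tau_R=\tau_S$ and $\dim R=\dim S$.
\item $\phi(\CL_R)\subset\CL_R$.
\item $\varphi(\CL_R)'\cap\CL_R=M_d\cap\CL_R$, and every $x$ in this algebra satisfies $\varphi(x)=R^*xR=RxR^*$. We call $R$ \emph{irreducible} if this algebra is $\Cl1$.
\item If $R$ has no pair of opposite eigenvalues, then $R$ is irreducible.
\end{enumerate}
We call $R$ \emph{Markov} if $\phi(R)\in\Cl1$. By (F2), irreducible R-matrices are Markov. For Markov $R$ one has $\tau_R(xb_n^{\pm1})=\tau_R(x)\tau(R^{\pm1})$ for all $x\in\Cl B_n$.

\medskip

Our first aim is to attach a rigid tensor category to a Markov R-matrix. This requires the following lemma, whose counting argument is borrowed from Etingof and Penneys \cite{EP24}.

\begin{lemma}\label{lemma:nonzero}
If $R$ is Markov, then $\tau(R)\neq0$.
\end{lemma}
\begin{proof}
Suppose $\tau(R)=0$. Put $A_n=\rho_R(\Cl B_n)$ and $u_j=b_1\cdots b_{j-1}$. For $i<j$, the word $u_ju_i^{-1}=b_i^{-1}\cdots b_2^{-1}u_j$ contains $b_1$ exactly once. Hence $\tau(\varphi(x)\rho_R(u_ju_i^{-1}))=0$ for all $x$. The subspaces $\varphi(A_{n-1})\rho_R(u_j)$ of $A_n$, $1\le j\le n$, are therefore mutually orthogonal. This gives $n!\le\dim A_n\le d^{2n}$ for all $n$, which is false.
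\end{proof}

By a \emph{unitary braided category} we mean a C${}^*$-tensor category with conjugates, direct sums, subobjects, a simple unit $\mathbf 1$, and a unitary braiding $c$. It may have infinitely many simple objects. We write $\delta_A$ for the dimension of an object $A$, $\tr$ for the normalized standard trace on $\End A$, and $\theta$ for the canonical unitary twist \cite{LR97}. Tensor powers are written $A^n$, and $A\prec B$ means that $A$ is a summand of $B$. The next construction follows Turaev and Wenzl \cite{TW97}.

\begin{proposition}\label{prop:category}
Let $R$ be Markov, multiplied by a phase so that $\tau(R)=\delta^{-1}>0$. There are a unitary braided category, an object $X$ with $\delta_X=\delta$, and injective unital ${}^*$-homomorphisms
\[
\Phi:\End X^n\to\CL_R\cap M_d^{\ot n}
\]
such that $\tau\circ\Phi=\tr$ and $\Phi$ maps the action of $B_n$ on $X^n$ to $\rho_R^{(n)}$. In particular,
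\begin{equation}\label{eq:rational}
\delta_Y\,\delta^{-n}\in\Ql\qquad\text{for all }Y\prec X^n .
\end{equation}
\end{proposition}
\begin{proof}
By Markov's theorem, $I(\hat\beta):=\delta^n\tau_R(\beta)$, $\beta\in B_n$, is an invariant of oriented links. It is multiplicative under split unions. Consider the linearized category of oriented tangles, with $X$ the positively oriented point. Its involution is reflection in a horizontal plane followed by reversal of orientations. For an endomorphism $T$, let $I(T)$ be the value of $I$ on its closure.

Let $T$ be a tangle from $X^n$ to $X^n$. By Alexander's argument, with the axis placed to the left of $T$, it arises from some $\beta\in B_{k+n}$ by closing the first $k$ strands. Put $\Phi(T):=\delta^k\phi^k(\rho_R(\beta))$. This lies in $\CL_R\cap M_d^{\ot n}$ by (F2). For $m\ge n$ and $\gamma\in B_m$,
\begin{equation}\label{eq:pairing}
I\big((T\ot1_{X^{m-n}})\gamma\big)=\delta^m\,\tau\big(\Phi(T)\rho_R(\gamma)\big).
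\end{equation}
Braids span a dense subspace of $L^2(\CL_R)$, so \eqref{eq:pairing} determines $\Phi(T)$. Thus $\Phi$ is well defined, and we extend it linearly. It is compatible with the involution and with multiplication by braids, and $\Phi(T\ot1_X)=\Phi(T)$.

For $x\in\CL_R$ we have $\rho_R(u_m)x\rho_R(u_m)^*\to\varphi(x)$ in $L^2$, because this holds for braids. If also $x\in M_d^{\ot n}$, the sequence is constant for $m>n$. Since $1_X\ot T=u_{n+1}(T\ot1_X)u_{n+1}^{-1}$, it follows that $\Phi(1_X\ot T)=\varphi(\Phi(T))$. If $S$ is the partial closure of $\beta\in B_{k+n}$, we obtain
\[
I(ST)=I\big(\beta(1_{X^k}\ot T)\big)=\delta^{k+n}\tau\big(\rho_R(\beta)\varphi^k(\Phi(T))\big)=\delta^n\tau\big(\Phi(S)\Phi(T)\big).
\]
Together with \eqref{eq:pairing}, this shows that $\Phi$ is multiplicative. It also shows that $I(S^*T)$ is a positive semidefinite form on $\End X^n$ with null space $\ker\Phi$.

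Every other non-zero morphism space is carried to some $\End X^n$ by bending and braiding boundary points, and these operations preserve the form. The quotient by the tensor ideal of negligible morphisms is therefore a C${}^*$-tensor category with finite-dimensional morphism spaces and unitary braiding. Its unit is simple because $I$ is multiplicative. Left and right closures agree, so $I$ is the standard trace. It remains to add direct sums and subobjects.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:roots}, $\CC$ is any unitary braided category generated by a simple object $X$ and its conjugate $\bar X$. Put $\delta=\delta_X$ and $U=X\ot\bar X$. For objects $A,B$ let
\[
M_{A,B}=c_{B,A}c_{A,B},\qquad f(A,B)=\tr(M_{A,B}).
\]
For simple $Y$ let $\nu_A(Y)=\dim\Hom(Y,A)\,\delta_Y/\delta_A$. This is a probability distribution on the classes of simple objects. We have
\begin{equation}\label{eq:f}
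f(A,B)=f(B,A)=\sum_Y\nu_A(Y)f(Y,B),
\end{equation}
and for simple $Y$,
\[
f(Y,A\ot B)=f(Y,A)f(Y,B),\qquad f(Y,\bar A)=\overline{f(Y,A)}.
\]

\begin{definition}
A simple object $Y$ is \emph{central} if $M_{Y,X}$ is a scalar $s_Y$, and \emph{transparent} if moreover $s_Y=1$. We call $X$ \emph{primitive} if $\mathbf 1$ is the only transparent simple summand of $U$.
\end{definition}

Thus $Y$ is central if and only if $f(Y,U)=|f(Y,X)|^2$ equals $1$. Part a) of the next lemma is the argument of \cite{Lec26} for (F4). Part c) turns it into a uniform gap, in the manner of the classical commutator proof of Jordan's theorem.

\begin{lemma}\label{lemma:gap}
\begin{enumerate}[a)]
\item If $c_{X,X}$ has no pair of opposite eigenvalues, then $X$ is primitive.
\item If $X$ is primitive and $Y$ is central, then $Y\ot X$ is simple.
\item If $X$ is primitive, there is $\kappa\in(0,1)$ with $f(Y,U)\le\kappa$ for all non-central simple $Y$.
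\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be simple and $B\in\End(Y\ot X)$. On $Y\ot X\ot X$, write $B$ for $B\ot1$ and $r$ for $1\ot c_{X,X}$. By Frobenius reciprocity, $\End(Y\ot X)\cong\Hom(\bar Y\ot Y,U)$. This gives an orthogonal decomposition $B=\sum_WB_W$ over the classes of simple $W\prec U$, with $B_{\mathbf 1}=\tr(B)1$.

Closing the last strand of $r^2Br^{-2}$ produces a loop around the two $X$-legs of $B$. Under Frobenius reciprocity it becomes a loop around $U$, so it multiplies $B_W$ by $f(W,X)$ or its complex conjugate. Therefore
\begin{equation}\label{eq:commutator}
\|[B,r^2]\|_2^2=2\sum_{W\prec U}\big(1-\re f(W,X)\big)\,\|B_W\|_2^2 .
\end{equation}

a) Suppose $\mathbf 1\ne W\prec U$ is transparent. For $Y=\bar X$ there is $B=B_W\neq0$. By \eqref{eq:commutator} it commutes with $r^2$. It then commutes with $r$, which is a polynomial in $r^2$. Take the normalized partial trace over the last strand in $B=rBr^{-1}$. As $Y$ is simple, this gives $B=\tr(B)1=0$, a contradiction.

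For primitive $X$, \eqref{eq:commutator} gives a constant $\gamma>0$, independent of $Y$, such that
\begin{equation}\label{eq:lower}
\|[B,r^2]\|_2\ge\gamma\|B\|_2\qquad\text{whenever }\tr B=0 .
\end{equation}
Put $K=M_{Y,X}$. By naturality, $M_{Y\ot X,X}=rKr$ commutes with every $B$.

b) If $K$ is a scalar, every $B$ commutes with $r^2$. By \eqref{eq:lower}, every $B$ is a scalar.

c) Write $K=f_01+B$ with $f_0=f(Y,X)$. Then $\tr B=0$ and $\|B\|_2^2=1-|f_0|^2>0$. The relation $[B,rKr]=0$ reads
\[
f_0\,[B,r^2]=rBrB-BrBr .
\]
A simple $Y'\prec Y\ot X$ satisfies $Y\prec Y'\ot\bar X$, and so $\delta_{Y'}\ge\delta_Y/\delta$. Hence minimal projections of $\End(Y\ot X)$ have trace at least $\delta^{-2}$, and $\|B\|\le\delta\|B\|_2$. With \eqref{eq:lower} we find $\gamma|f_0|\,\|B\|_2\le2\delta\|B\|_2^2$. This means $|f_0|^2\le4\delta^2/(4\delta^2+\gamma^2)$.
\end{proof}

We combine the gap with the following amenability theorem.

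\begin{theorem}{\cite[Thm.~5.31]{LR97}}\label{thm:LR}
In a unitary braided category, the dimension of an object equals the $\ell^2$-norm of its fusion matrix.
\end{theorem}

Equivalently, $(\dim\Hom(\mathbf 1,U^n))^{1/n}\to\delta^2$ in our notation. The last step of the following proof is the determinant argument of Vafa and Anderson--Moore \cite{Vaf88,AM88}. The earlier steps supply the finiteness that it needs.

\begin{proposition}\label{prop:roots}
Let $X$ be primitive. Then $X^k$ has a central summand for some $k\ge1$, and all ratios of eigenvalues of $c_{X,X}$ are roots of unity.
\end{proposition}
\begin{proof}
Give $X$ and $\bar X$ the degrees $1$ and $-1$. Discarding the morphisms between words of different degree changes neither hypothesis nor conclusion. So we may assume that $\CC$ is $\Zl$-graded. For central $Y$ and homogeneous $A$ we have $M_{Y,A}=s_Y^{\deg A}$.

Let $\pi(A)$ be the $\nu_A$-measure of the set of central objects. By \eqref{eq:f} and Lemma~\ref{lemma:gap}~c),
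\begin{equation}\label{eq:pi}
0\le f(A,U^m)-\pi(A)\le\kappa^m\qquad\text{for all }A\text{ and }m.
\end{equation}

\emph{Step 1: $\pi_n:=\pi(U^n)$ has a positive limit $\pi_\infty$.} The symmetry of $f$ and \eqref{eq:pi} give $|\pi_n-\pi_m|\le\kappa^n$ for $m\ge n$. So the limit exists, and if it were zero we would have $\pi_n\le\kappa^n$. But $\pi_n\ge\delta^{-2n}\dim\Hom(\mathbf 1,U^n)$, so this would contradict Theorem~\ref{thm:LR}.

\emph{Step 2: some $X^k$ has a central summand $Z$.} Fix $m$ with $\pi_m>\kappa^m$ and consider the finite sum
\[
f(X^k,U^m)=\sum_W\nu_{U^m}(W)f(W,X)^k .
\]
The non-central terms tend to zero as $k\to\infty$. Along a suitable sequence of $k$, all the phases $s_W^k$ of the central terms tend to $1$. Along this sequence the sum tends to $\pi_m$, so \eqref{eq:pi} gives $\pi(X^k)>0$ for some $k\geq1$.

Let $T$ be central of degree zero. Then $s_T^k=f(T,Z)=s_Z^0=1$. Also $M_{T,T}=1$, so $c_{T,T}$ is self-adjoint and the phase $\theta_T=\delta_T\tr(c_{T,T})$ is real. Thus $s_T$ and $\theta_T$ are roots of unity.

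\emph{Step 3: the twists of degree two take finitely many values modulo roots of unity.} Let $Y_0$ be simple of degree zero. For central $W$ we have $f(W,Y_0)=1$, and hence
\[
f(Y_0\ot U^n,U^m)=\sum_W\nu_{U^m}(W)f(W,Y_0)f(W,U)^n\ge\pi_m-\kappa^n .
\]
Letting $m\to\infty$ gives $\pi(Y_0\ot U^n)\ge\pi_\infty-\kappa^n$. Fix $N$ with $\kappa^N<\pi_\infty$. Then $Y_0\ot U^N$ has a central summand $T$, and so $Y_0\prec T\ot U^N$.

A simple $Y$ of degree two is a summand of $Y_0\ot X^2$ for some such $Y_0$. Hence $Y\prec T\ot Y_1$, where $T$ is central of degree zero and $Y_1$ is one of the finitely many simple summands of $U^N\ot X^2$. Then $\theta_Y=\theta_Ts_T^2\,\theta_{Y_1}$, and the claim follows from Step~2.

\emph{Step 4.} Let $\ell:\Tl\to\Ql$ be a group homomorphism. For unitary $x\in\End A$ put
\[
\Lambda(x)=\sum_Y\frac{\delta_Y}{\delta_A}\,\ell\big(\det x|_{\Hom(Y,A)}\big)=\tr(\ell(x)).
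\]
Then $\Lambda$ is additive on products and is unchanged by tensoring with identities. By the hexagon identity, $\Lambda(M_{Y,U^n})=n\Lambda(M_{Y,U})$. Put $h(A)=\Lambda(\theta_A)=\sum_Y\nu_A(Y)\ell(\theta_Y)$. Since $\theta_{A\ot B}=(\theta_A\ot\theta_B)M_{A,B}$,
\[
h(Y\ot U^n)-h(Y)=h(U^n)+n\Lambda(M_{Y,U}).
\]
For simple $Y$ of degree two, the left side is bounded in $n$ by Step~3. Comparing two such objects shows that $\Lambda(M_{Y,U})$ does not depend on $Y$. So $h(Y\ot U)-h(Y)$ is a constant.

Now $h$ takes finitely many values on the simple objects of degree two, and $h(Y\ot U)$ is an average of such values. Evaluating at a maximum and at a minimum shows that the constant is zero. If $h$ is maximal at $Y$, it is therefore maximal at every simple summand of every $Y\ot U^n$. These summands exhaust the simple objects of degree two, so $h$ is constant on them.

As $\ell$ was arbitrary, the twists of degree two differ by roots of unity. The eigenvalues of $c_{X,X}^2$ are the numbers $\theta_Y\theta_X^{-2}$ with $Y\prec X^2$, which completes the proof.
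\end{proof}

We now bring in rationality. Rowell and Wang \cite[Thm.~4.5]{RW12} proved a statement related to the second half of the next theorem, for objects of fusion categories whose algebras $\End X^n$ are spanned by braids.

\begin{theorem}\label{thm:arith}
Let $R$ be a unitary R-matrix with no pair of opposite eigenvalues. Then all ratios of eigenvalues of $R$ are roots of unity, and $|\tau(R)|^2\in\Ql$.
\end{theorem}
\begin{proof}
By (F4), $R$ is irreducible. So Proposition~\ref{prop:category} applies, and $X$ is simple. By Lemma~\ref{lemma:gap}~a), $X$ is primitive. Proposition~\ref{prop:roots} gives the first claim and a central $Z\prec X^k$.

The object $\bar Z$ is central too, so $\bar Z\ot X$ and its conjugate $\bar X\ot Z$ are simple by Lemma~\ref{lemma:gap}~b). Frobenius reciprocity then gives $\bar X\ot Z\prec X^{k-1}$. By \eqref{eq:rational}, both $\delta_Z\delta^{-k}$ and $\delta\,\delta_Z\,\delta^{-(k-1)}$ are rational. Their quotient is $\delta^{-2}=|\tau(R)|^2$.
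\end{proof}

\section{Unitary cubic R-matrices}\label{section:cubic}

Fix three distinct points $a,b,c\in\Tl$, and let $A,B,C$ be the angles of the triangle they span, at $a,b,c$ respectively. We consider unitary R-matrices with $\sigma(R)\subset\{a,b,c\}$. In a representation of $B_3$ with these eigenvalues, $P_x$ and $P'_x$ denote the spectral projections of $b_1$ and $b_2$ for the eigenvalue $x$. We put $p_x=\tau_R(P_x)\in\Ql$.

An irreducible unitary representation of $B_3$ of this kind has dimension $N\le3$, and $b_1$ has $N$ distinct eigenvalues in it. Indeed, $(b_1b_2b_1)^2$ and $(b_1b_2)^3$ are scalars. So the commutants of $b_1b_2b_1$, $b_1b_2$ and $b_1$ have dimensions at least $N^2/2$, $N^2/3$ and $N^2/3$. By Scott's inequality \cite{Sco77}, these dimensions add up to at most $N^2+2$. This forces $N\le 3$, and for $N=3$ it forces the dimensions $5,3,3$. Such representations are known explicitly.

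\begin{theorem}{\cite{TW01}}\label{thm:TW}
An irreducible representation of $B_3$ of dimension at most three is determined by the eigenvalues of $b_1$. The numbers $m_{xy}=\Tr(P_xP'_y)=m_{yx}$ are non-zero for distinct eigenvalues $x,y$. In the representations with eigenvalues $\{a,b\}$ and $\{a,b,c\}$ they are, respectively,
\begin{equation}\label{eq:m}
m_{ab}=1+\frac{ab}{(a-b)^2}=1-\frac1{4\sin^2C}
\qquad\text{and}\qquad
m_{ab}=g_ag_b,
\end{equation}
where $g_b$ and $g_c$ are obtained by permuting the letters in
\[
g_a=\frac{a^2+bc}{(a-b)(a-c)}=\frac{\cos(B-C)}{2\sin B\sin C}=\frac{1+\cot B\cot C}2 .
\]
\end{theorem}

In a unitary representation all $m_{xy}$ are non-negative. So the two-dimensional representation with eigenvalues $\{a,b\}$ can only occur if $C>30\dg$.

Let $w_{ab},w_{ac},w_{bc}$ and $w$ be the multiplicities of the two- and three-dimensional irreducibles in $\rho_R^{(3)}$, divided by $d^3$. If $R$ is Markov, then $\phi(P_x)=p_x1$, because $P_x$ is a linear combination of $1,R,R^*$. Hence $\tau_R(P_aP_b')=p_ap_b$, that is,
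\begin{equation}\label{eq:main}
p_ap_b=w_{ab}\Big(1-\frac1{4\sin^2C}\Big)+w\,g_ag_b ,
\end{equation}
and likewise for the other two pairs. All $p$'s and $w$'s here are non-negative rational numbers.

We also need the rational relations among three cosines.

\begin{theorem}{\cite[Thm.~7]{CJ76}}\label{thm:CJ}
Take two or three distinct rational multiples of $\pi$ strictly between $0$ and $\pi/2$. Suppose that a non-trivial rational linear combination of their cosines is rational, and that no proper subset has this property. Then the combination is proportional to one of
\begin{gather*}
\cos\tfrac\pi5-\cos\tfrac{2\pi}5,\qquad
-\cos\psi+\cos(\tfrac\pi3-\psi)+\cos(\tfrac\pi3+\psi),\qquad
\cos\tfrac\pi7-\cos\tfrac{2\pi}7+\cos\tfrac{3\pi}7,\\
\cos\tfrac\pi5-\cos\tfrac\pi{15}+\cos\tfrac{4\pi}{15},\qquad
-\cos\tfrac{2\pi}5+\cos\tfrac{2\pi}{15}-\cos\tfrac{7\pi}{15}.
\end{gather*}
\end{theorem}

We can now determine the spectra.

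\begin{theorem}\label{thm:spectra}
A three-point subset of $\Tl$ is the spectrum of a unitary R-matrix if and only if it is a rotation of one of the sets \eqref{eq:list}.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:examples}. Conversely, let $\sigma(R)=\{a,b,c\}$. A right triangle contains a pair of opposite points, so assume that there is no right angle. Then $R$ is Markov. By Theorem~\ref{thm:arith}, we may take $a,b,c$ to be roots of unity. Expanding $|\tau(R)|^2=|p_aa+p_bb+p_cc|^2$, the same theorem gives
\begin{equation}\label{eq:cosines}
p_bp_c\cos2A+p_ap_c\cos2B+p_ap_b\cos2C\in\Ql ,
\end{equation}
with strictly positive rational coefficients.

\emph{Claim: in the triangle $\{a,b,c\}$, and in each of its Galois conjugates, any two angles differ by less than $90\dg$.} By \eqref{eq:m}, equation \eqref{eq:main} is a relation among $a,b,c$ with rational coefficients. It therefore holds for every conjugate triple, with the same $p$'s and $w$'s. Suppose a conjugate has angles $A\ge B\ge C$ with $A-C\ge90\dg$. Then $B+2C\le90\dg$, so $C\le30\dg$. Also $g_a>0\ge g_b$. The right side of \eqref{eq:main} is then non-positive, whereas $p_ap_b>0$. This proves the claim.

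If $\cos2A=-\cos2B$, then $A+B=90\dg$ or $|A-B|=90\dg$, and both are excluded. So distinct cosines in \eqref{eq:cosines} have distinct absolute values. Let $j$ be the number of distinct irrational values among them. By \eqref{eq:cosines}, $j\neq1$.

\emph{Case $j=0$.} All angles lie in $\{30\dg,45\dg,60\dg,120\dg,135\dg,150\dg\}$. The only such triangles are the equilateral one and $(30\dg,30\dg,120\dg)$. The claim excludes the latter.

\emph{Case $j=2$.} By Theorem~\ref{thm:CJ}, two of the angles are multiples of $18\dg$, and hence so is the third. The claim leaves
\[
(36\dg,36\dg,108\dg),\qquad(36\dg,72\dg,72\dg),\qquad(54\dg,54\dg,72\dg).
\]
The first two are the triangles $\{1,\zeta,\zeta^{-1}\}$. For the third, the cosines in \eqref{eq:cosines} are $(\pm1-\sqrt5)/4$, and no positive rational combination of these is rational.

\emph{Case $j=3$.} No two of the cosines satisfy a rational relation. Otherwise all three would lie in $\Ql(\sqrt5)$, and any two of them would satisfy a relation. Theorem~\ref{thm:CJ} would then allow only the two absolute values $\cos36\dg$ and $\cos72\dg$.

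So \eqref{eq:cosines} is one of the three-term relations of Theorem~\ref{thm:CJ}. Its coefficients are positive. Hence, up to order and individual signs, $(2A,2B,2C)$ is congruent modulo $360\dg$ to one of
\[
(\psi,\psi+120\dg,\psi+240\dg),\quad\tfrac{360\dg}7(1,2,3),\quad(144\dg,12\dg,132\dg),\quad(72\dg,156\dg,84\dg),
\]
or to one of these with $180\dg$ added to each entry. The signs must be such that the entries add up to $0$ modulo $360\dg$. For the first family, this makes $\psi$ a multiple of $120\dg$, so the cosines are rational. For the other three triples, it is impossible after adding $180\dg$. Without that shift, it gives the triangles
\[
\tfrac{180\dg}7(1,2,4),\qquad(108\dg,6\dg,66\dg),\qquad(36\dg,42\dg,102\dg).
\]
The second violates the claim. The third has 30th roots of unity as vertices, and raising these to the 13th power gives the second.

For the first triangle, we may take the vertices $\xi,\xi^2,\xi^4$ with $\xi$ a primitive seventh root of unity. Its smallest angle $C$ is below $30\dg$, so $w_{ab}=0$, and \eqref{eq:main} makes $g_ag_b$ a non-zero rational number. The automorphism $\xi\mapsto\xi^2$ permutes the vertices cyclically, so $g_ag_b=g_bg_c=g_cg_a$. Then $g_a=g_b=g_c$ and $A=B=C$, a contradiction.
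\end{proof}

We turn to equivalence classes. In contrast to the Hecke case, a Markov trace with three eigenvalues is not determined by its values on $B_2$. Jones' uniqueness argument \cite{Jon87} does, however, apply under an extra assumption.

\begin{lemma}\label{lemma:unique}
For every $x\in\Cl B_\infty$ there is a polynomial $Q_x$, depending on $a,b,c$, such that $\tau_R(x)=Q_x(p_a,p_b,p_c)$ for all Markov $R$ with $\sigma(R)\subset\{a,b,c\}$ and $w_{ab}=w_{ac}=0$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the image of $\Cl B_3$ in the direct sum of the irreducible unitary representations that are allowed. We first show that $P_x\mathcal AP_y$ is spanned by the three elements $P_xP'_zP_y$. This space has one dimension for each allowed representation containing the eigenvalues $x$ and $y$. In such a representation, $P_xP'_zP_y\neq0$ if and only if $m_{xz}m_{zy}\ne0$. By Theorem~\ref{thm:TW}, the following choices of $z$ give triangular spanning systems:
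\[
z=a,c,b\ \text{ for }(b,b),\quad z=a,b\ \text{ for }(b,c),\quad z=b,a\ \text{ for }(a,a),\quad z=c\ \text{ for }(a,b).
\]
For $(x,y)=(b,c)$ we used that $m_{bb}=|b-c|^{-2}\ne0$ in dimension two. The other pairs follow by symmetry.

So each $b_2^ib_1^jb_2^k$ acts as a fixed linear combination of elements $b_1^{i'}b_2^{j'}b_1^{k'}$. By induction on $n$, each element of $\Cl B_{n+1}$ acts as a fixed linear combination of elements $yb_n^jy'$ with $y,y'\in B_n$ and $j\in\{0,\pm1\}$. The trace of such an element is $\tau(R^j)\tau_R(yy')$. A second induction completes the proof.
\end{proof}

\begin{theorem}\label{thm:pentagon}
Let $\zeta$ be a primitive fifth root of unity, and let $R$ be a unitary R-matrix with spectrum $\{1,\zeta,\zeta^{-1}\}$. Then $\dim R=5k$ for some $k\in\Nl$, and $R\sim G_\zeta\boxtimes1_k$.
\end{theorem}
\begin{proof}
$R$ is Markov by (F4). Put $(a,b,c)=(1,\zeta,\zeta^{-1})$. After a Galois conjugation, the equations \eqref{eq:main} read
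\[
p_ap_b=w_{ab}\Big(\frac12-\frac1{2\sqrt5}\Big)+\frac{2w}5,\qquad
p_bp_c=w_{bc}\Big(\frac12+\frac1{2\sqrt5}\Big)+w\Big(\frac3{10}-\frac1{2\sqrt5}\Big),
\]
together with the first equation with $c$ in place of $b$. Rationality gives $w_{ab}=w_{ac}=0$ and $w_{bc}=w$, and then $(p_a,p_b,p_c)=(\frac15,\frac25,\frac25)$. By Lemma~\ref{lemma:unique}, all R-matrices with this spectrum have the same character. Since $d^2p_a$ is an integer, $5$ divides $d$. Now apply (F1).
\end{proof}

For right triangles, $R$ need not be Markov. The next two lemmas deal with this. In both, $\mu\in\Tl\setminus\{\pm1\}$.

\begin{lemma}\label{lemma:split}
Every unitary R-matrix with $\sigma(R)\subset\{1,-1,\mu\}$ is equivalent to a $\boxplus$-sum of irreducible ones.
\end{lemma}
\begin{proof}
Let $e\neq0,1$ be a projection in $M_d\cap\CL_R$, and put $V_1=eV$, $V_2=(1-e)V$. By (F3), $R$ maps $V_i\ot V_j$ onto $V_j\ot V_i$. So it restricts to R-matrices $R^{(i)}$ on $V_i$. On the sum of the mixed summands, the spectrum of $R$ is invariant under $\lambda\mapsto-\lambda$. Since $-\mu\notin\sigma(R)$, we have $R^2=1$ there.

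The trace of a braid on $V^{\ot n}$ is a sum over the colourings of the components of its closure by $1$ and $2$. Crossings of different colours may be switched without changing the operator. After such switches, the coloured braid is conjugate to the juxtaposition of its two monochrome parts. So the character depends only on the characters and dimensions of $R^{(1)}$ and $R^{(2)}$. Thus $R\sim R^{(1)}\boxplus R^{(2)}$, and we conclude by induction on $d$.
\end{proof}

We use M\"uger's crossed product \cite{Mug00} in the following form. Let $W$ be an object of a unitary braided category with $\theta_W=1$ and $M_{W,Y}=1$ for all objects $Y$. Then there is a faithful braided ${}^*$-functor to another unitary braided category which preserves dimensions and maps $W$ to a multiple of $\mathbf 1$.

\begin{lemma}\label{lemma:commute}
Let $R$ be Markov with $\sigma(R)\subset\{1,-1,\mu\}$, where $\mu^4\neq1$ and $\mu^6\neq1$. Then $w_{1,\mu}=w_{-1,\mu}=0$.
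\end{lemma}
\begin{proof}
Here $g_\mu=1$ and $g_{\pm1}=\frac12$, so \eqref{eq:main} gives
\begin{equation}\label{eq:right}
p_{\pm1}\,p_\mu=w_{\pm1,\mu}\big(1-|1\mp\mu|^{-2}\big)+\tfrac w2 .
\end{equation}
If $\mu$ is a root of unity, then $\re\mu$ is irrational by assumption, and the claim follows.

Now let $\mu$ have infinite order. In the two representations in question, $b_1^2$ and $b_2^2$ do not commute. By Proposition~\ref{prop:category}, it therefore suffices to prove the following. If $X$ is an object of a unitary braided category and $r$ is a multiple of $c_{X,X}$ by a phase, with spectrum in $\{1,-1,\mu\}$, then $r^2\ot1$ and $1\ot r^2$ commute. We use induction on the integer part of $\delta_X$, and work in the category generated by $X$ and $\bar X$.

Suppose $X=X_1\oplus X_2$ with non-zero summands. As in Lemma~\ref{lemma:split}, $r^2=1$ on the mixed summands of $X\ot X$. So only $X_1^3$ and $X_2^3$ have to be considered. The induction hypothesis applies to them because $\delta_{X_i}\le\delta_X-1$.

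Suppose $X$ is simple but not primitive, and let $\mathbf 1\neq W\prec X\ot\bar X$ be transparent. Then $X\prec W\ot X$, so $\theta_W=1$. In the crossed product, $X\ot\bar X$ contains $\mathbf 1$ at least twice. So the image of $X$ is not simple, and the previous case applies.

Suppose finally that $X$ is primitive. By Proposition~\ref{prop:roots}, the spectrum of $r$ lies in $\{1,-1\}$ or equals $\{\mu\}$. Then $r^2$ is a scalar.
\end{proof}

Every involutive unitary R-matrix is equivalent to a $\boxplus$-sum of R-matrices $\pm1_k$ \cite{LPW19}. The following theorem extends this normal form.

\begin{theorem}\label{thm:right}
Let $\mu\in\Tl$ with $\mu^4\neq1$ and $\mu^6\neq1$. Every unitary R-matrix with $\sigma(R)\subset\{1,-1,\mu\}$ is equivalent to $N_\mu(\alpha,\beta,\gamma)$ for a unique triple of partitions.
\end{theorem}
\begin{proof}
For existence, we may assume by Lemma~\ref{lemma:split} that $R$ is irreducible. By \cite{LPW19}, we may also assume $p:=p_\mu>0$. Lemma~\ref{lemma:commute} and \eqref{eq:right} give $p_1=p_{-1}=(1-p)/2$. By Lemma~\ref{lemma:unique} with $a=\mu$, each value $\tau_R(x)$ is a fixed polynomial in $p$.

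Compare $R$ with the $\boxplus$-sum $D_{m,k}$ of $m$ copies of $\mu1_k$. This R-matrix is Markov with $p=1/m$. Its normalized trace assigns one of $m$ colours to each strand, uniformly and independently. For $i<j$, a suitable braid conjugate $P_{ij}\in\Cl B_\infty$ of $P_\mu$ acts as the projection onto the event that strands $i$ and $j$ have the same colour. For $x_n=\prod_{i<j\le n}(1-P_{ij})$, taken in any fixed order, we find
\[
\tau(x_n^*x_n)=\prod_{j=1}^{n-1}(1-jp).
\]
This polynomial identity holds for every $p=1/m$, and hence it holds for $R$. The left side is non-negative for all $n$, which forces $p=1/m$ for some $m\in\Nl$. So $R$ has the character of $D_{m,1}$.

In particular, $\rho_R(P_{12}P_{23}\cdots P_{n-1,n})$ is a projection, of rank $d^nm^{1-n}$ on $V^{\ot n}$. This is an integer for all $n$, so $m$ divides $d$. By (F1), $R\sim D_{m,d/m}$.

For uniqueness, note that $b_1\cdots b_{n-1}$ has unnormalized trace $\sum_ik_i(\lambda_ik_i)^{n-1}$ for the R-matrix $\boxplus_i\lambda_i1_{k_i}$. These power sums determine the pairs $(\lambda_i,k_i)$ with their multiplicities.
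\end{proof}

Pure braids act diagonally for $N_\mu(\alpha,\beta,\gamma)$. The Gaussian R-matrices have finite braid group images \cite{GJ89,GR14}, and so do their Galois conjugates. Theorems~\ref{thm:spectra}, \ref{thm:pentagon} and \ref{thm:right} therefore give the following.

\begin{corollary}\label{cor:RW}
Let $R$ be a unitary R-matrix with three eigenvalues, and suppose that the angles of its spectrum are not
\begin{equation}\label{eq:exceptional}
(60\dg,60\dg,60\dg),\qquad(45\dg,45\dg,90\dg),\qquad(30\dg,60\dg,90\dg).
\end{equation}
Then all the groups $\rho_R^{(n)}(B_n)$ are virtually abelian.
\end{corollary}

For the R-matrices underlying the Kauffman polynomial, no exception is needed. We say that $R$ with $\sigma(R)=\{a,b,c\}$ is of \emph{BMW type} if, for one of its eigenvalues $a$,
\begin{equation}\label{eq:BMW}
P_aR_2^{\pm1}P_a\in\Cl P_a .
\end{equation}
This holds whenever a multiple of $R$ satisfies the BMW relations. Galindo and Rowell \cite{GR26} constructed such an R-matrix of dimension three, with BMW parameters $(q^3,q)$ for $q=e^{i\pi/6}$. Let $S$ be its multiple with spectrum $\{1,\omega,\omega^2\}$ and $a=1$.

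\begin{corollary}\label{cor:BMW}
Up to a phase, every unitary R-matrix of BMW type is equivalent to one of
\[
G_\zeta\boxtimes1_k,\qquad S\boxtimes1_k,\qquad\mu1_k\boxplus\mu1_l,
\]
where $k,l\in\Nl$, $\zeta$ is a primitive fifth root of unity, and $\mu\in\Tl\setminus\{\pm1\}$.
\end{corollary}
\begin{proof}
By \eqref{eq:BMW}, the numbers $m_{ab}$ and $m_{ac}$ are the same in all irreducible summands of $\rho_R^{(3)}$ that have the eigenvalue $a$. By Theorem~\ref{thm:TW}, there is only one type of such summand.

Suppose $R$ is Markov. Then $m_{ax}=p_x>0$ for all $x$, so this summand is three-dimensional and $w_{ab}=w_{ac}=0$. By Lemma~\ref{lemma:unique}, the character is determined by $a,b,c$. We go through \eqref{eq:list}. The pentagonal spectra are covered by Theorem~\ref{thm:pentagon}. For the equilateral spectrum, we get the character of $S$, and $p_a=\frac19$ shows that $3$ divides $d$. For $\{1,-1,\mu\}$ we have $m_{\mu\mu}=0$, so $a=\pm1$. We then get the character of $\mu1_1\boxplus\mu1_1$, and $p_a=\frac14$ shows that $d$ is even.

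Suppose $R$ is not Markov. Then we may take $\sigma(R)=\{1,-1,\mu\}$, and $R$ is equivalent to a sum of at least two irreducible pieces. Take an eigenvector of one piece, with eigenvalue $\lambda$, and a third strand from another piece. They generate a monomial representation of $B_3$ of dimension three. It is irreducible if $\lambda=\mu$, and it contains the two-dimensional representation of $S_3$ if $\lambda=\pm1$.

Some piece has the eigenvalue $\mu$, so the unique summand with eigenvalue $a$ is again three-dimensional. That piece is Markov, so $P_\mu P'_\mu\neq0$, and $m_{\mu\mu}=0$ rules out $a=\mu$. Hence $a=\pm1$, and the two-dimensional representation of $S_3$ does not occur. So every piece has the form $\mu1_k$. Three pieces would produce the regular representation of $S_3$, so there are exactly two.
\end{proof}

For the three triangles \eqref{eq:exceptional}, we have not classified the R-matrices that are not of BMW type, nor proved the Rowell--Wang conjecture for them. At least in the equilateral case, a classification will need more invariants than the dimension and the spectral multiplicities. To see this, consider the R-matrices $R_M$ of \eqref{eq:alexander}, whose spectral multiplicities depend only on $|M|$. The full twist in $B_6$ acts on $M^6$ by adding $(1-t)\sum_it^{i-1}x_i$ to each coordinate. Its order is therefore the exponent of the group $M$. With $\mathcal O=\Zl[t]/(t^2-t+1)$, the modules $\mathcal O/4\mathcal O$ and $(\mathcal O/2\mathcal O)^2$ thus give inequivalent Markov R-matrices of dimension $16$ with the same eigenvalues and multiplicities.

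\end{document}
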